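# Viro's Inequalities for Floppy Curves by Smoothing the Double Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer extended Viro's inequalities from real nodal curves to floppy curves. We give a short proof of this theorem and of its extremal properties. All double points are smoothed before the double cover is formed, so only closed smooth manifolds occur. The proof shows that the matrix in the theorem needs an extra sign at each negative real crossing. An arrangement of four lines shows that the inequalities are false without it.

## Introduction

A real nodal curve of even degree cuts $\mathbb RP(2)$ into regions, colored by the sign of its polynomial. The Euler characteristics of the regions of one color, and the way they touch at the nodes, determine a symmetric matrix. In 1978 Viro [V] announced bounds on the numbers of its positive, negative and zero eigenvalues. For nonsingular curves these are the strengthened Arnold and Petrovskiĭ inequalities [A], [W]. Gilmer [G] extended the bounds to floppy curves, a class of immersed surfaces which includes those he obtains from algebraic curves by surgery. Our subject is this result, [G, Theorem (4.1) and Addenda (4.2), (4.3)], whose proof fills §§6–9 of [G].

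The earlier proofs known to us use the double cover branched along the singular curve, which is only a rational homology manifold. Gilmer extends the $G$-signature theorem to such spaces, analyzes a $\mathbb Z_2\times\mathbb Z_2$ action on the links of the singular points, and computes rational linking numbers there. For algebraic curves, Finashin [F1] simplified Viro's unpublished proof by passing to the quotient of this space by conjugation. The scheme of that proof, which orients the real cycles by spin structures, is given in [F2] and extended to other singularities in [F2], [F3].

We instead give the floppy curve a smooth equation, subtract a small constant near each double point, and use one involution of the resulting smooth cover. The matrix is then the Gram matrix of the real components, projected orthogonally to the vanishing spheres. A single count of mod 2 cycles bounds its nullity and gives the extremal properties. No singular spaces, linking numbers or spin structures are needed. Beyond textbook topology we quote only the signature formula for a smooth involution.

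**One correction to the statement is necessary.** The cross term contributed by a real crossing must be multiplied by the sign of that double point. Nothing changes if all real crossings are positive, as they are for algebraic curves. Example (2.4) shows that the statement printed in [G] can fail otherwise.

The use of the double cover, and the self-intersection computation in (4.2), are Arnold's [A]. Smoothing singular curves to obtain restrictions is an old idea; see [KV]. Gilmer uses a smoothing to choose orientations, and in [G, §10] he adjoins spheres like ours to derive a determinant condition from the matrix already computed. Finashin [F2, Theorem B] uses perturbation and orthogonal projection to reduce other singularities to nodes; we apply that device to the nodes themselves. The exact sequence in (4.1) is that of Lee and Weintraub [LW]. Detecting relations among membranes by their boundaries comes from Viro and Zvonilov [VZ]. The integral cycle in the last proof is of the kind used by Rokhlin [R].

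Sections one and two contain the definitions and statements. Section three constructs the smoothing, section four computes the intersection form of the cover, and section five bounds the relations. Section six finishes the proofs.

We write $T$ for complex conjugation on $\mathbb CP(2)$, and $\circ$ for intersection numbers. For a function, or a section of $\mathcal O(j)$, we put $g^*=\overline{g(T(\cdot))}$.

## §1 Floppy curves

We recall the definitions of [G, §§1, 4]. A *floppy curve* $\mathcal F$ of degree $m$ is the image of a smooth immersion of a closed oriented surface $\hat{\mathcal F}$ in $\mathbb CP(2)$ with only transverse double points. It represents $m[\mathbb CP(1)]$, and $T$ carries it to itself, reversing its orientation. Its real part $\mathbb R\mathcal F$ consists of a union $\mathbb R\mathcal F^*$ of immersed circles and finitely many isolated double points. At an isolated point both branches have complex tangent lines, with the complex orientation. The double points of $\mathbb R\mathcal F^*$ will be called *crossings*.

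Along each circle the tangent plane of $\mathcal F$ is $\ell\oplus i\mathcal L$, where $\ell$ is tangent to the circle and $\mathcal L$ is a line tangent to $\mathbb RP(2)$. As in [G], the curve is taken in a position where $\mathcal L=\ell$ near the crossings.

Let $s_p=\pm1$ be the sign of a double point $p$. There are $d$ double points: $r$ crossings, $\iota$ isolated points and $\nu$ nonreal pairs. Subscripts count those of a given sign, so
$$d_+=r_++\iota+2\nu_+,\qquad d_-=r_-+2\nu_- .$$
Put $\Delta=\chi(\mathcal F)-d_++d_-+m^2-3m$.

The *components* of $\mathcal F$ are the images of the $n$ components of $\hat{\mathcal F}$. Let $\epsilon=1$ if some component has odd degree, and $\epsilon=0$ otherwise. The curve is *dividing* if each $T$-invariant component is disconnected by deleting its real points and its nonreal double points.

*From now on $\mathcal F$ is connected and $m=2k$.* A *region* is a component of $\mathbb RP(2)-\mathbb R\mathcal F^*$. Color the regions $+$ and $-$ in chessboard fashion. Let $I^\pm$ be the set of isolated points lying in regions of color $\pm$. Let $B^\pm$ be the closure of these regions, together with $I^\mp$.

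For a region $R$, let $\iota(R)$ be the number of isolated points in $R$. Let $O(R)$ be the net number of clockwise half-turns of $\mathcal L$ relative to $\ell$, as one runs along the boundary with $R$ on the left. In the language of [G], this is the number of flops pointing out of $R$ minus the number pointing in. Let $O^\pm$ be the sum of the $O(R)$ over the regions of $B^\pm$.

## §2 The generalized Viro inequalities

A region is *relevant* if it is orientable or $k$ is odd. Fix a one-sided simple closed curve $w$, lying in a nonorientable region if there is one, and in $\mathbb R\mathcal F^*$ otherwise. At a crossing $p$, two opposite sectors belong to $B^\pm$. Put $\kappa_p=-1$ if $k$ is even and $p$ *crosses* $w$, meaning that $w$ passes through $p$ with these sectors on opposite sides. Put $\kappa_p=1$ in all other cases.

Let $x=(x_R)$ be a vector indexed by the relevant regions of $B^\pm$, and set $x_R=0$ if $R$ is not relevant. Let $x'_p,x''_p$ be its values on the two sectors at $p$. Define the symmetric matrix $M^\pm$ by
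$$x^tM^\pm x=\sum_R\bigl(-2\chi(R)+2\iota(R)+O(R)\bigr)x_R^2+\frac12\sum_{\text{crossings }p}\bigl(x'_p+s_p\kappa_p\,x''_p\bigr)^2. \tag{1}$$
Omitting $s_p$ and expanding the squares gives the matrix of [G, §4].

Let $\sigma_+,\sigma_-,\eta$ count positive, negative and zero eigenvalues. Put $\mathcal E^\pm=\max\{0,\ \eta(M^\pm)-n+\epsilon\}$ and
$$a^\pm=\frac{(k-1)(k-2)}2-\frac{\Delta-O^\pm}4,$$
$$b^\pm=\frac{3k(k-1)}2+\chi(B^\pm)-\frac{\Delta+O^\pm}4+\frac{r-\iota-d_++d_-}2 .$$

**Theorem (2.1).** *We have*
$$\sigma_+(M^\pm)+\mathcal E^\pm\le a^\pm,\qquad \sigma_-(M^\pm)+\mathcal E^\pm\le b^\pm .$$

Call $B^\pm$ *exceptional* if at least one of the following stronger inequalities fails:
$$\sigma_+(M^\pm)+\eta(M^\pm)\le a^\pm,\qquad \sigma_-(M^\pm)+\eta(M^\pm)\le b^\pm. \tag{2}$$
The curve is *2-irreducible* if $n=1$, or if $n=2$ and both components have odd degree. Equivalently, $n-\epsilon=1$.

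**Addendum (2.2).** *Let $\mathcal F$ be 2-irreducible. Then the inequalities (2) fail by at most one. If $B^\pm$ is exceptional, then $\mathcal F$ is dividing, every region of $B^\pm$ is relevant, and $M^\pm$ annihilates a vector of odd integers. If $n=1$, then $B^+$ and $B^-$ are not both exceptional.*

Suppose each circle of $\mathbb R\mathcal F^*$ is null-homologous in $\mathbb RP(2)$. Orient the circles. Give a point $q\notin\mathbb R\mathcal F^*$ the color $+$ when $\mathbb R\mathcal F^*$ represents $2$ modulo $4$ in $H_1(\mathbb RP(2)-q)\cong\mathbb Z$. Each circle represents an even class, so this coloring does not depend on the orientations.

**Addendum (2.3).** *In this situation let $n=1$. If $B^+$ is exceptional then $k$ is even. If $B^-$ is exceptional then $k$ is odd.*

**Example (2.4).** Take four real lines in general position, and reverse the orientation of one of their complexifications. This floppy curve has $k=1$, $\chi(\mathcal F)=2$, $d_+=d_-=3$ and no flops. Thus $\Delta=0$ and $a^+=0$. Let $B^+$ consist of the four triangles, any two of which share one vertex.

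Without the signs $s_p$, the matrix has $-\frac12$ on the diagonal and $\frac12$ elsewhere. It has the eigenvalue $1$, contrary to the first inequality. With the signs, (1) is $-\frac12(x_1+x_2+x_3-x_4)^2$, where the fourth triangle has no side on the reversed line. Here $b^+=1$ and $\mathcal E^+=0$, so both inequalities are sharp.

**Remark.** The condition that $T$ reverse orientation is tacit in [G], where components have nonzero degree, and it costs nothing. It is automatic for an invariant component of nonzero degree, and for a component with a real point. Two conjugate components without real points have even degree. Reorienting one of them changes neither the parity of $k$ nor the normal Euler number $m^2-2d_++2d_-$, so it leaves $M^\pm,a^\pm,b^\pm$ unchanged.

The two colors play symmetric roles, so in §§3–5 we treat $B^+$.

## §3 An equation for $\mathcal F$, and its smoothing

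A *defining function* for a piece of a branch of $\mathcal F$ is a local submersion $z$ to $\mathbb C$ which vanishes exactly on that piece and induces its normal orientation. Then $z^*$ is a defining function for the conjugate piece. At a double point $p$, defining functions $z_1,z_2$ for the two branches form a smooth chart whose Jacobian has sign $s_p$. We choose these charts as follows.

- At conjugate nonreal points, use $(z_1,z_2)$ and $(z_1^*,z_2^*)$.
- At $p\in I^\pm$, take $z_1$ with complex linear differential at $p$, and put $z_2=\pm z_1^*$.
- At a crossing, the tangent planes are complexified real lines. Take $z_j$ whose differential at $p$ is a complex linear form with real coefficients, or the conjugate of one. Replacing $z_j$ by $(z_j+z_j^*)/2$, we get $z_j^*=z_j$.

A real section of $\mathcal O(2k)$ has a sign at each point of $\mathbb RP(2)$, squares of real sections of $\mathcal O(k)$ being nonnegative.

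**Lemma (3.1).** *There is a smooth section $f=f^*$ of $\mathcal O(2k)$ with zero set $\mathcal F$, transverse to zero away from the double points, such that $B^+=\{f\ge0\}\subset\mathbb RP(2)$. After changing the sign of $z_1$ at some crossings, we have $f=z_1z_2\,e^2$ near the double points, where $e=e^*$ is a nowhere zero section of $\mathcal O(k)$ defined there.*

*Proof.* We imitate the construction of the line bundle of a divisor. Choose a $T$-invariant metric which is Euclidean in our charts. The normal bundle of $\hat{\mathcal F}$ is then a complex line bundle. Through the exponential map, its local trivializations give defining functions. Any two of these for the same piece differ by a smooth nowhere zero factor. They include the $z_j$, and they are permuted by $*$.

Take these functions near the simple points of $\mathcal F$, the function $z_1z_2$ near each double point, and $1$ off $\mathcal F$. Their quotients are the transition functions of a complex line bundle, and they themselves form a section $g$ of it. Its Chern class is dual to $[\mathcal F]$, so we may identify it with $\mathcal O(2k)$.

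The quotient $g^*/g$ extends to a smooth nowhere zero function. As $\mathbb CP(2)$ is simply connected, $g^*=g\exp h$ for a smooth $h$. Applying $*$ again shows that $h+h^*$ is a constant in $2\pi i\mathbb Z$. It is real on $\mathbb RP(2)$, so it is zero. Hence $f=g\exp(h/2)$ satisfies $f^*=f$.

By transversality $f$ changes sign across $\mathbb R\mathcal F^*$. Replacing $f$ by $-f$ if necessary, we have $B^+=\{f\ge0\}$. The real section $f/z_1z_2$ is then positive at the isolated points. It is made positive at each crossing by the choice of sign of $z_1$. Let $e$ be a square root of $f/z_1z_2$, chosen in conjugate fashion at conjugate points. ∎

Near the double points we trivialize the bundles by $e$. Choose small disjoint balls of equal radius in the charts. Let $\rho$ be a function of $|z_1|^2+|z_2|^2$ with values in $[0,1]$, equal to $1$ near the center of the ball and to $0$ near its boundary. For small $\delta>0$ put
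$$f_1=z_1z_2-\delta\rho\quad\text{in each ball},\qquad f_1=f\quad\text{elsewhere}.$$
Then $f_1=f_1^*$ is transverse to zero. Its zero set $\mathcal F_1$ is a connected embedded floppy curve of degree $2k$, in which each double point has been replaced by an annulus.

Let $B_1=\{f_1\ge0\}\subset\mathbb RP(2)$. In passing from $B^+$ to $B_1$, the two sectors at each crossing are pulled apart, each point of $I^+$ opens into a hole, and $I^-$ disappears. So $B_1$ has one component $R_1$ for each region $R$ of $B^+$, and
$$\chi(\mathcal F_1)=\chi(\mathcal F)-d,\qquad \chi(B_1)=\chi(B^+)+r-\iota,\qquad \chi(R_1)=\chi(R)-\iota(R). \tag{3}$$

**Lemma (3.2).** *$O(R_1)=O(R)+c(R)$, where $c(R)$ is the number of sectors of $R$ at negative crossings.*

*Proof.* We are counting half-turns, so we may ignore angular errors which become small with the balls. At a point of $I^+$ the chart is holomorphic to first order. Thus $\mathcal L$ is nearly tangent to the new oval, which contributes nothing.

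At a crossing write $z_j=u_j+iv_j$. At a real point $(u_1,u_2)$ of $\mathcal F_1$, the line $i\mathcal L$ is the line $u_2v_1+u_1v_2=0$ in the $v$-plane. Multiplication by $i$ at $p$ sends $\partial/\partial u_j$ to $\pm\partial/\partial v_j$, and the product of the two signs is $s_p$. So $\mathcal L$ is nearly spanned by $(u_1,-s_pu_2)$.

Run along the rounded corner from the positive $u_2$-axis to the positive $u_1$-axis, so that $B_1$ is on the left. The tangent turns by $\pi/2$, and $\mathcal L$ turns by $s_p\pi/2$. This gives one clockwise half-turn if $s_p=-1$, and none if $s_p=1$. The opposite corner is symmetric. ∎

## §4 The double cover branched along $\mathcal F_1$

Let $Y=\{t\in\mathcal O(k):t^2=f_1\}$. It is a closed connected smooth 4-manifold, oriented as a branched double cover of $\mathbb CP(2)$. Conjugation acts on it as an orientation preserving involution $\tau$. The fixed set of $\tau$ is the disjoint union of the closed surfaces $\hat R$ lying over the $R_1$.

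**Lemma (4.1).** *Taking preimages gives an injection $H_2(\mathbb CP(2),\mathcal F_1;\mathbb Z_2)\to H_2(Y;\mathbb Z_2)$. Moreover $b_1(Y)=b_3(Y)=0$, and $H_2(Y;\mathbb Z)$ has no 2-torsion.*

*Proof.* Lift a triangulation of the pair to $Y$. Sending a simplex outside $\mathcal F_1$ to the sum of its two lifts gives an exact sequence of mod 2 chain complexes
$$0\to C_*(\mathbb CP(2),\mathcal F_1)\to C_*(Y)\to C_*(\mathbb CP(2))\to0 .$$
The injectivity follows from $H_3(\mathbb CP(2);\mathbb Z_2)=0$. Since $\mathcal F_1$ is connected, both outer complexes have $H_1=0$. So $H_1(Y;\mathbb Z_2)=0$, and Poincaré duality gives the rest. ∎

**Lemma (4.2).** *The normal Euler number of $\hat R$ in $Y$ is $-2\chi(R_1)+O(R_1)$.*

*Proof.* Extend $\mathcal L$ to a line field on $R_1$ with finitely many interior singularities. By the Poincaré–Hopf theorem their indices, which lie in $\frac12\mathbb Z$, add up to $\chi(R_1)-O(R_1)/2$. Multiplying by $i$ gives a normal line field with the opposite indices, because a frame $(\xi,\xi',i\xi,i\xi')$ is negatively oriented. Lift this field to $\hat R$, where each singularity appears twice.

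It remains to see that the lift is continuous along $t=0$. In a real trivialization, the normal plane of $\hat R$ consists of the vectors $(i\xi,i\gamma)$ with $2t\gamma=\operatorname{Im}df_1(i\xi)$. If $\xi$ is a local vector field spanning $\mathcal L$, the right side vanishes on $\partial R_1$. It is therefore a smooth multiple of $f_1=t^2$, and $\gamma$ tends to zero with $t$. ∎

Near a double point $p$, the equation of $Y$ is $t^2=z_1z_2-\delta$. The substitution $z_1=\xi_1+i\xi_2$, $z_2=\xi_1-i\xi_2$, $t=i\xi_3$ turns it into $\xi_1^2+\xi_2^2+\xi_3^2=\delta$. The real solutions form the *vanishing sphere* $E_p$. It is the preimage of the disk
$$D_p=\{z_2=\bar z_1,\ |z_1|^2\le\delta\},$$
whose boundary is the core of the new annulus. Multiplication by $i$ in the chart identifies the tangent and normal bundles of $E_p$, so as above its self-intersection is $-2$ for the orientation of the chart. Hence $E_p\circ E_p=-2s_p$.

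Let $V\subset H_2(Y;\mathbb R)$ be the subspace fixed by $\tau$. At a crossing, $\tau$ acts on $E_p$ as the half-turn about the $\xi_1$-axis, so $E_p\in V$. Each nonreal pair gives a class $E_p+\tau E_p\in V$ of square $-4s_p$. These $r+\nu$ classes are mutually orthogonal. Let $W$ be their orthogonal complement in $V$.

**Lemma (4.3).** *The intersection form on $W$ is nondegenerate, with $a^+$ positive and $b^+$ negative squares.*

*Proof.* The eigenspaces of $\tau$ are orthogonal, so the form is nondegenerate on $V$, and hence on $W$. We have $b_2(Y)=4-\chi(\mathcal F_1)$. The Lefschetz formula for $\tau$ reads $2+2\dim V-b_2(Y)=2\chi(B_1)$, so
$$\dim V=1+\chi(B_1)-\tfrac12\chi(\mathcal F_1).$$

The signature formula [AS], [JO] applies to a smooth orientation preserving involution of a closed oriented 4-manifold $X$ whose fixed set is a surface, orientable or not. It says that the normal Euler number of this surface is $2\operatorname{sign}U-\operatorname{sign}X$, where $U$ is the fixed subspace of $H_2(X;\mathbb R)$. For the covering involution it gives $2-\operatorname{sign}Y=\frac12m^2=2k^2$. For $\tau$, by (4.2) and (3.2), it gives $2\operatorname{sign}V-\operatorname{sign}Y=-2\chi(B_1)+O^++2r_-$. Thus
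$$\operatorname{sign}V=1-k^2-\chi(B_1)+\tfrac12O^++r_- .$$

Passing to $W$ lowers the dimension by $r+\nu$ and adds $r_+-r_-+\nu_+-\nu_-$ to the signature. Substituting (3), we find
$$\dim W=1+\chi(B^+)+\tfrac12\bigl(r-\iota-\chi(\mathcal F)\bigr)=a^++b^+,$$
$$\operatorname{sign}W=1-k^2-\chi(B^+)+\tfrac12\bigl(O^+-r+\iota+d_+-d_-\bigr)=a^+-b^+ .\qquad∎$$

We now orient the $\hat R$. The real points of $\mathcal O(k)$ form a 3-manifold, a line bundle over $\mathbb RP(2)$. The first Stiefel–Whitney class of this manifold is $k+1$ times the generator. If $k$ is odd, orient it. If $k$ is even, orient its part over the disk $\mathbb RP(2)-w$; this orientation jumps across $w$. For relevant $R$, this orients the solid $\{t^2\le f_1\}$ over $R_1$, and hence its boundary $\hat R$.

Put $\hat x=\sum x_R[\hat R]\in V$, and let $\lambda(x)$ be the orthogonal projection of $\hat x$ to $W$.

**Lemma (4.4).** $\lambda(x)\circ\lambda(x)=x^tM^+x$.

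*Proof.* The spheres at nonreal points miss the $\hat R$. At a crossing, $E_p$ meets the fixed set in the two points $(z_1,z_2,t)=\pm(\sqrt\delta,\sqrt\delta,0)$, one over each sector. The intersections are transverse, because the tangent planes are opposite eigenspaces of $d\tau$.

The local map $(z_1,z_2,t)\mapsto(-z_1,-z_2,t)$ exchanges these two points. It preserves the orientations of $Y$, of $E_p$, and of the real $(z_1,z_2,t)$-space. In that space the two solids are oriented alike or oppositely according as $\kappa_p=1$ or $-1$. Therefore
$$\hat x\circ E_p=\pm(x'_p+\kappa_px''_p).$$
The $\hat R$ are disjoint, so (4.2), (3.2) and (3) give
$$\lambda(x)\circ\lambda(x)=\sum_R\bigl(-2\chi(R)+2\iota(R)+O(R)+c(R)\bigr)x_R^2+\sum_p\frac{s_p}2\,(x'_p+\kappa_px''_p)^2 .$$
Distribute the terms $c(R)x_R^2$ among the negative crossings. Each of these then contributes
$$(x'_p)^2+(x''_p)^2-\tfrac12(x'_p+\kappa_px''_p)^2=\tfrac12(x'_p-\kappa_px''_p)^2,$$
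and we obtain (1). ∎

## §5 The kernel of $\lambda$

Let $S$ be $\hat{\mathcal F}$ with the preimage of $\mathbb R\mathcal F$ deleted. A *half* of $\mathcal F$ is a union $H$ of components of $S$ such that $S=H\sqcup TH$. A curve which has a half is dividing. We regard the closure of $H$ as a 2-chain in $\mathbb CP(2)$. Then $H+B^\pm$ is a mod 2 cycle.

**Lemma (5.1).** *Let $N=\dim\ker\lambda$. Then $N\le n-\epsilon$. If equality holds, then every region of $B^+$ is relevant, $\ker\lambda$ contains a vector of odd integers, and there is a half $H$ for which $H+B^+$ is null-homologous mod 2.*

*Proof.* The unions of components of $\mathcal F$ which have even degree form a $\mathbb Z_2$-space of dimension $n-\epsilon\ge1$. If $\mathbb R\mathcal F_1$ is empty, then $M^+$ is empty or equal to $(-2)$, and $N=0$. So assume that $\mathbb R\mathcal F_1$ is not empty. Then every $R_1$ has boundary.

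Let $K$ be the group of integer vectors $(x,y)$, with $y$ indexed by the crossings, for which $\hat x+\sum y_pE_p=0$ in real homology. It has rank $N$. It is a direct summand of the group of all integer vectors, so its reduction mod 2 has dimension $N$.

Triangulate $\mathbb CP(2)$ with $\mathcal F_1$, $\mathbb RP(2)$ and the $D_p$ as subcomplexes. Let $\mathcal Z$ be the space of null-homologous mod 2 cycles of the form
$$Z=\sum_{R\text{ relevant}}x_RR_1+\sum_{\text{crossings }p}y_pD_p+C,\qquad C\text{ a 2-chain in }\mathcal F_1 .$$
Since $H_2(Y;\mathbb Z)$ has no 2-torsion, each relation in $K$ also holds in $H_2(Y;\mathbb Z_2)$. By the injectivity in (4.1), its reduction is the pair $(x,y)$ of some $Z\in\mathcal Z$. The cycle $\mathcal F_1$ lies in $\mathcal Z$ and has $(x,y)=0$. Thus
$$N\le\dim\mathcal Z-1. \tag{4}$$

For $Z\in\mathcal Z$ the boundary of $C$ is $T$-invariant. So $C+TC$ is a cycle in the connected surface $\mathcal F_1$, and equals $0$ or $\mathcal F_1$. Now $T$ exchanges the two sides of each arc of $\mathbb R\mathcal F_1$. Hence $\partial C$ contains no such arc in the first case, and all of them in the second. So there are two possibilities:

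(i) $TC=C$ and $x=0$;

(ii) $C+TC=\mathcal F_1$, every region of $B^+$ is relevant, and every $x_R=1$.

The cycles of type (i) form a subspace of codimension at most one. For such a cycle, $C$ is a union of pieces of $\mathcal F_1$ cut along the circles $\partial D_p$. Outside the balls it therefore coincides with a union $A$ of components of $\mathcal F$. Every piece reaches outside the balls, so $A$ determines $C$, and hence $Z$. Cycles which agree outside disjoint balls are homologous, so $A$ has even degree. Thus $\dim\mathcal Z\le n-\epsilon+1$, and (4) gives $N\le n-\epsilon$.

Suppose $N=n-\epsilon$. Then a cycle $Z$ of type (ii) exists. Also (4) is an equality, so the pair $(x,y)$ of $Z$ lifts to $K$. This gives a vector of odd integers in $\ker\lambda$. Outside the balls, $C$ is bounded by the real curve and is complementary to $TC$, so it coincides there with a half $H$. Then $H+B^+$ agrees with $Z$ outside the balls, and is null-homologous. ∎

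## §6 Proof of Theorem (2.1) and the Addenda

*Proof of Theorem (2.1).* Write $\sigma_\pm,\eta$ for the invariants of $M^+$. The form (1) is nonnegative on a subspace of dimension $\sigma_++\eta$. By (4.4), the image of this subspace under $\lambda$ is a nonnegative subspace of $W$. By (4.3) the image has dimension at most $a^+$. The same argument applies to nonpositive subspaces, so
$$\sigma_++\eta-N\le a^+,\qquad \sigma_-+\eta-N\le b^+ . \tag{5}$$
By (4.4), $\ker\lambda\subset\ker M^+$, so $N\le\eta$. By (5.1), $N\le n-\epsilon$. Hence $\eta-N\ge\mathcal E^+$. Exchanging the colors gives the inequalities for $M^-$. ∎

*Proof of Addendum (2.2).* Here $N\le1$, so by (5) the inequalities (2) fail by at most one. If one of them fails then $N=1=n-\epsilon$, and (5.1) gives the three stated conditions.

Now let $n=1$, and let $H$ be a half. Since $S/T$ is connected, the only other half is $TH$, which equals $H+\mathcal F$ mod 2. As $\mathcal F$ has even degree, the classes
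$$h^\pm=[H+B^\pm]\in H_2(\mathbb CP(2);\mathbb Z_2)=\mathbb Z_2$$
do not depend on the half. By (5.1), $h^\pm=0$ if $B^\pm$ is exceptional. But $h^++h^-=[\mathbb RP(2)]=1$, so the two colors cannot both be exceptional. ∎

*Proof of Addendum (2.3).* If either color is exceptional there is a half $H$, and it suffices to show that $h^+\equiv k\pmod2$. Give $H$ the orientation of $\mathcal F$. Its boundary orients the circles of $\mathbb R\mathcal F^*$. By hypothesis $\partial H=\partial P$ for an integral 2-chain $P$ in $\mathbb RP(2)$.

A small circle about a point $q$ represents twice a generator of $H_1(\mathbb RP(2)-q)$. So if $P$ has multiplicity $\mu$ at $q$, then $\partial P$ represents $\pm2\mu$ in this group. By the choice of coloring, $P\equiv B^+$ mod 2.

The integral cycle $Z=H-P$ satisfies $Z-T_*Z=H-T_*H=\mathcal F$. Since $T_*=-1$ on $H_2(\mathbb CP(2))$, the degree of $Z$ is $k$. Reducing mod 2 gives $h^+\equiv k$. ∎

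## References

[A] V. I. Arnold, *On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms*, Funct. Anal. Appl. **5** (1971), no. 3.

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. **87** (1968), 546–604.

[F1] S. Finashin, *On topology of real plane algebraic nodal curves*, Algebra i Analiz **8** (1996), no. 6.

[F2] S. Finashin, *A generalization of the Arnold–Viro inequalities for real singular algebraic curves*, Contemp. Math. **253** (2000), 31–37; arXiv:alg-geom/9706001.

[F3] S. Finashin, *Complex intersections of real cycles in real algebraic varieties and generalized Arnold–Viro inequalities*, arXiv:math/9902022.

[G] P. M. Gilmer, *Floppy curves with applications to real algebraic curves*, arXiv:alg-geom/9604016, version dated April 16, 1997.

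[JO] K. Jänich and E. Ossa, *On the signature of an involution*, Topology **8** (1969), 27–30.

[KV] V. M. Kharlamov and O. Ya. Viro, *Extensions of the Gudkov–Rohlin congruence*, Lecture Notes in Math. **1346** (1988), 357–406.

[LW] R. Lee and S. H. Weintraub, *On the homology of double branched covers*, Proc. Amer. Math. Soc. **123** (1995), 1263–1266.

[R] V. A. Rokhlin, *Complex orientations of real algebraic curves*, Funct. Anal. Appl. **8** (1974), 331–334.

[V] O. Ya. Viro, *Generalization of the Petrovskiĭ and Arnold inequalities for curves with singularities*, Uspekhi Mat. Nauk **33** (1978), no. 3, 145–146.

[VZ] O. Ya. Viro and V. I. Zvonilov, *An inequality for the number of nonempty ovals of a curve of odd degree*, St. Petersburg Math. J. **4** (1993), 539–548.

[W] G. Wilson, *Hilbert's sixteenth problem*, Topology **17** (1978), 53–73.
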